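\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\snorm}[1]{\lVert#1\rVert}
\newcommand{\sang}[1]{\langle #1\rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\overset{d.}{\rightarrow}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\margin}{margin}

\title{The intransitive dice kernel: a short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

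\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sah and Sawhney which determines the limiting law of the tournament formed by a fixed number of random $n$-sided dice. The proof covers both the multiset model and the balanced sequence model, and it gives the joint limit of the margins of victory.

We encode each die as a step function so that the margin is exactly a bilinear form of the limiting operator. The theorem then follows from a central limit theorem for linear statistics of a single die, which we prove by dominated convergence. No invariance principle, concentration inequality, switching argument, or approximation of spectra is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
We begin with the two random models under study.

\begin{definition}\label{def:model}
An \emph{$n$-sided die} is an element $(a_1,\ldots,a_n)$ of $[n]^n$ whose entries sum to $n(n+1)/2$. The \emph{balanced sequence model} is the uniform distribution on all such dice, and the \emph{multiset model} is the uniform distribution on those with $a_1\le\cdots\le a_n$. We set $v=1$ in the balanced sequence model and $v=2$ in the multiset model.
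\end{definition}

\begin{definition}\label{def:beats}
For dice $A=(a_1,\ldots,a_n)$ and $B=(b_1,\ldots,b_n)$, let
\[\margin(A,B)=\sum_{j,k=1}^n\Big(\one_{a_j>b_k}+\frac12\one_{a_j=b_k}\Big)-\frac{n^2}{2}=\frac12\sum_{j,k=1}^n\sgn(a_j-b_k).\]
We say that $A$ \emph{beats} $B$ if the margin is positive, and that they \emph{tie} if it is zero.
\end{definition}

Efron's dice, popularized by Gardner \cite{Gar70}, are the best known example of a cycle of dice in which each beats the next. Conrey, Gabbard, Grant, Liu, and Morrison \cite{CGGLM16} asked how common such cycles are. For the multiset model they conjectured that ties are rare, that three dice are intransitive with probability $1/4+o(1)$, and that all tournaments on a fixed number of dice are asymptotically equally likely. Polymath \cite{Pol25} proved the first two statements for the balanced sequence model, and Cornacchia and H\k{a}z{\l}a \cite{CH25} disproved the third for a continuous version of that model. Dice with other face distributions, or with no constraint on the sum, are studied in \cite{HMRZ20,CFL23}.

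Sah and Sawhney \cite{SS24} settled all three questions in both models by finding the limiting law of the whole tournament. Their answer involves the following operator.

\begin{definition}\label{def:operator}
Let $\mc{A}$ act on $L^2([-1,1])$ by $(\mc{A}g)(x)=\int_{-1}^1f(x,y)g(y)\,dy$, where
\[f(x,y)=\frac{\sgn(x-y)}{4}-\frac{3(x-y)(1+xy)}{8}.\]
Write the nonzero eigenvalues of $\mc{A}$, with multiplicity, as $\pm i\sigma_\ell$ with $\sigma_1\ge\sigma_2\ge\cdots>0$.
\end{definition}

The eigenvalues have this form because $f$ is real, skew-symmetric, and square-integrable. Moreover $2\sum_\ell\sigma_\ell^2=\iint f^2<\infty$. Our purpose is to give a simpler proof of the following result, which consists of \cite[Theorem~1.4]{SS24} and the strengthening stated in the second remark after it.

\begin{theorem}[Sah and Sawhney]\label{thm:main}
Fix $m\ge2$ and one of the two models, and let $A_1,\ldots,A_m$ be independent $n$-sided dice from that model. Let $G_r^{(j)}$, for $j\in[m]$ and $r\ge1$, be independent standard Gaussians, and set
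\[H_{jk}=\sum_{\ell\ge1}\sigma_\ell\big(G_{2\ell-1}^{(j)}G_{2\ell}^{(k)}-G_{2\ell}^{(j)}G_{2\ell-1}^{(k)}\big).\]
Then as $n\to\infty$,
\begin{equation}\label{eq:margins}
\bigg(\frac{\margin(A_j,A_k)}{vn}\bigg)_{j,k\in[m]}\dto(H_{jk})_{j,k\in[m]},
\end{equation}
and for every digraph $D$ on $[m]$,
\begin{equation}\label{eq:digraph}
\mb{P}[A_j\text{ beats }A_k\text{ for all }jk\in E(D)]\to\mb{P}[H_{jk}>0\text{ for all }jk\in E(D)].
\end{equation}
\end{theorem}
\begin{remark}
The terms of $H_{jk}$ are independent and centered with summable variances, so the series converges almost surely.
\end{remark}

The only earlier proof that we know of is the original one, which performs a Fourier inversion for all $m$ dice at once. Each die is then tested against a random vector built from the other dice, and the regularity of this vector is established with Bernstein's inequality. Large frequencies are split into three ranges, two of which are treated by switchings. Small frequencies are treated by the invariance principle of Mossel, O'Donnell, and Oleszkiewicz \cite{MOO10}. The result is a Gaussian bilinear form in an $n\times n$ matrix, whose eigenvalues must then be shown to converge with uniformly small tails. The proof below needs none of these steps. It is purely qualitative, and we do not reprove the separate theorem of \cite{SS24} which gives the exact asymptotics of the probability of a tie.

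\subsection{Proof outline and organization}
We start, as in \cite{SS24}, from the fact that the frequency counts of a die are independent variables conditioned on two linear equations. The rest of the argument has three steps.

First, in Section~\ref{sec:count} we turn the counts of $A$ into a step function $\xi_A$ for which
\[\margin(A,B)=vn\sang{\xi_A,\mc{A}\xi_B}.\]
This is a version of the matrix formula in \cite[Lemma~2.5]{SS24} in which the operator does not depend on $n$. We may therefore expand in one fixed eigenbasis from the outset.

Second, after the preliminaries in Section~\ref{sec:prelim}, we prove in Section~\ref{sec:fourier} that $\sang{\xi_A,g_n}$ is asymptotically Gaussian whenever $g_n$ converges in $L^2$ to a function orthogonal to $1$ and $x$. The conditioning is removed by Fourier inversion. This method goes back to Bartlett \cite{Bar38} (see also \cite{Hol79,Jan01}) and is used in \cite{Pol25,SS24}. We bound the integrand in terms of the distance from a frequency vector to $\mb{Z}^n$, as is common in Littlewood--Offord theory (see e.g.\ \cite{RV09}). The test function changes this distance by $O(1)$, so it need not have any regularity.

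Third, in Section~\ref{sec:translate} we truncate the eigenfunction expansion, as one does for degenerate $U$-statistics \cite[Section~5.5]{Ser80}. This would normally call for a moment bound under the conditioning. Instead we control the tail by applying the central limit theorem twice with $g_n\to0$. The two applications are linked by the Gaussian averaging device familiar from proofs of the Minlos--Sazonov theorem \cite{Saz58}.

Section~\ref{sec:spectrum}, which is not needed for the proof, identifies the numbers $\sigma_\ell$.

\subsection*{Notation}
We write $\sang{\cdot,\cdot}$ and $\snorm{\cdot}$ for the inner product and norm of $L^2=L^2([-1,1])$ with Lebesgue measure. Functions in $L^2$ are real except when we discuss eigenfunctions, and $g\perp1,x$ means that $g$ is orthogonal to all affine functions. For a vector or real number $z$, we write $|z|$ for its Euclidean norm and $\rho(z)$ for its Euclidean distance to the integer lattice. Thus $\rho(z)^2=\sum_j\rho(z_j)^2$ and $\rho(z\pm z')\le\rho(z)+\rho(z')$. The model is fixed throughout, $n\ge2$, and $\dto$ denotes convergence in distribution.

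\section{Count statistics as step functions}\label{sec:count}
The \emph{frequency counts} of a die $A$ are the numbers $\wt{a}_j=\#\{k\colon a_k=j\}$ for $j\in[n]$. A vector $z\in\mb{Z}_{\ge0}^n$ is the count vector of some die if and only if
\begin{equation}\label{eq:constraints}
\sum_{j=1}^n(z_j-1)=\sum_{j=1}^nj(z_j-1)=0.
\end{equation}
Let $X=(X_1,\ldots,X_n)$ have independent coordinates, where for $k\ge0$ we take $\mb{P}[X_j=k]=2^{-k-1}$ in the multiset model and $\mb{P}[X_j=k]=e^{-1}/k!$ in the balanced sequence model. In both cases $X_j$ has mean $1$ and variance $v$. Let $\mc{E}$ be the event that $X$ satisfies \eqref{eq:constraints}. The next observation is \cite[Lemma~2.2]{SS24}, and we include a proof.

\begin{lemma}\label{lem:counts}
The count vector of a random die has the law of $X$ conditioned on $\mc{E}$.
\end{lemma}
\begin{proof}
Let $z\in\mb{Z}_{\ge0}^n$ satisfy \eqref{eq:constraints}. In the multiset model exactly one die has counts $z$, and $\mb{P}[X=z]=4^{-n}$. In the balanced sequence model $n!/\prod_jz_j!$ dice have counts $z$, and $\mb{P}[X=z]=e^{-n}/\prod_jz_j!$. In each case the ratio of the two quantities does not depend on $z$.
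\end{proof}

\begin{definition}\label{def:step}
Divide $[-1,1]$ from left to right into intervals $I_1,\ldots,I_n$ of length $2/n$, and let $e_j=\sqrt{n/2}\,\one_{I_j}$, so that $e_1,\ldots,e_n$ are orthonormal. Define
\[\xi_A=\frac{1}{\sqrt{v}}\sum_{j=1}^n(\wt{a}_j-1)e_j,\qquad\eta_n=\frac{1}{\sqrt{v}}\sum_{j=1}^n(X_j-1)e_j.\]
We write $\xi_n$ for $\xi_A$ when $A$ is a random $n$-sided die. By Lemma~\ref{lem:counts}, $\xi_n$ has the law of $\eta_n$ conditioned on $\mc{E}$.
\end{definition}

\begin{lemma}\label{lem:margin}
Any two $n$-sided dice $A,B$ satisfy $\margin(A,B)=vn\sang{\xi_A,\mc{A}\xi_B}$.
\end{lemma}
\begin{proof}
Both $\sang{e_j,1}$ and $\sang{e_j,x}$ are affine in $j$, so \eqref{eq:constraints} gives $\xi_A,\xi_B\perp1,x$. Every monomial of
\[(x-y)(1+xy)=x-y+x^2y-xy^2\]
is affine in at least one variable. Hence the polynomial part of $f$ contributes nothing to $\sang{\xi_A,\mc{A}\xi_B}$. Since $\iint e_j(x)\sgn(x-y)e_k(y)\,dx\,dy=(2/n)\sgn(j-k)$, we obtain
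\[vn\sang{\xi_A,\mc{A}\xi_B}=\frac12\sum_{j,k}\sgn(j-k)(\wt{a}_j-1)(\wt{b}_k-1).\]
Subtracting this from $\margin(A,B)=\frac12\sum_{j,k}\sgn(j-k)\wt{a}_j\wt{b}_k$ leaves
\[\frac12\sum_{j,k}\sgn(j-k)\big((\wt{a}_j-1)+(\wt{b}_k-1)+1\big).\]
This vanishes by \eqref{eq:constraints}, because the matrix $(\sgn(j-k))$ is skew-symmetric and its row sums $2j-n-1$ are affine in $j$.
\end{proof}

We also record the real form of the spectral decomposition of $\mc{A}$.

\begin{lemma}\label{lem:spectral}
There are real orthonormal functions $\psi_1,\psi_2,\ldots\perp1,x$ such that for all $g,h\in L^2$,
\[\sang{g,\mc{A}h}=\sum_{\ell\ge1}\sigma_\ell\big(\sang{g,\psi_{2\ell-1}}\sang{h,\psi_{2\ell}}-\sang{g,\psi_{2\ell}}\sang{h,\psi_{2\ell-1}}\big).\]
\end{lemma}
\begin{proof}
The operator $i\mc{A}$ is compact and self-adjoint, and $\mc{A}$ commutes with complex conjugation. By the spectral theorem, $(\ker\mc{A})^\perp$ has an orthonormal basis of pairs $\varphi_\ell,\overline{\varphi_\ell}$ with $\mc{A}\varphi_\ell=i\sigma_\ell\varphi_\ell$. Write $\sqrt2\,\varphi_\ell=\psi_{2\ell-1}+i\psi_{2\ell}$. The $\psi_r$ form a real orthonormal basis of the same space, with $\mc{A}\psi_{2\ell}=\sigma_\ell\psi_{2\ell-1}$ and $\mc{A}\psi_{2\ell-1}=-\sigma_\ell\psi_{2\ell}$. This gives the formula. Finally, direct integration shows that each of the kernels $\sgn(x-y)/4$ and $3(x-y)(1+xy)/8$ sends $1$ to $x/2$ and sends $x$ to $(x^2-1)/4$. Hence $1,x\in\ker\mc{A}$.
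\end{proof}

\section{Preliminaries}\label{sec:prelim}
We use the basic theory of convergence in distribution in $\mb{R}^d$: it is metrizable, it is equivalent to pointwise convergence of characteristic functions, it is preserved by continuous maps and by adding terms which tend to $0$ in probability, and it implies convergence of the probability of any Borel set whose boundary is null for the limit law (see \cite{Bil95,Bil99}). We also need the ordinary central limit theorem, without conditioning, in the following form.

\begin{lemma}\label{lem:clt}
If $h_n\to h$ in $L^2$, then $\mb{E}\exp(i\sang{\eta_n,h_n})\to\exp(-\snorm{h}^2/2)$.
\end{lemma}
\begin{proof}
Let $c_j=\sang{h_n,e_j}$. By Cauchy--Schwarz, $\max_j|c_j|\le\snorm{h_n-h}+\max_j\snorm{h\one_{I_j}}\to0$. Let $\Pi_n$ be the orthogonal projection onto the span of $e_1,\ldots,e_n$. We have $\Pi_nh\to h$ for continuous $h$, and hence for all $h\in L^2$ by density. Thus $\sum_jc_j^2=\snorm{\Pi_nh_n}^2\to\snorm{h}^2$. The characteristic function $\chi$ of $(X_1-1)/\sqrt{v}$ satisfies $\chi(\theta)=\exp(-\theta^2/2+o(\theta^2))$ as $\theta\to0$, so
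\[\mb{E}\exp(i\sang{\eta_n,h_n})=\prod_{j=1}^n\chi(c_j)\to\exp(-\snorm{h}^2/2).\qedhere\]
\end{proof}

\section{Fourier coefficient bounds for a single die}\label{sec:fourier}
We now show that Lemma~\ref{lem:clt} survives conditioning on $\mc{E}$, provided that the limiting test function is orthogonal to $1$ and $x$. The next two lemmas supply a dominating function for the inversion integral.

\begin{lemma}\label{lem:decay}
For all $z\in\mb{R}^n$ we have $|\mb{E}\exp(2\pi i\,z\cdot X)|\le e^{1-\rho(z)}$.
\end{lemma}
\begin{proof}
For $\theta\in\mb{R}$ let $y=\sin^2(\pi\theta)$, so that $4\rho(\theta)^2\le y\le1$. The modulus of $\mb{E}\exp(2\pi i\theta X_1)$ is $e^{-2y}$ in the Poisson case and $|2-e^{2\pi i\theta}|^{-1}=(1+8y)^{-1/2}$ in the geometric case. Both are at most $e^{-y}$, since $e^{2y}\le1+8y$ on $[0,1]$ by convexity. Multiplying over the coordinates gives the bound $e^{-4\rho(z)^2}\le e^{1-\rho(z)}$.
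\end{proof}

Let $Q_n=\{(s,t)\colon|s|\le n^{1/2}/2,\ |t|\le n^{3/2}/2\}$, and define $w=w(s,t)\in\mb{R}^n$ by
\[w_j=\frac{s}{n^{1/2}}+\frac{jt}{n^{3/2}}.\]

\begin{lemma}\label{lem:distance}
For all $(s,t)\in Q_n$ we have $|s|+|t|^{1/3}\le25\rho(w)+1$.
\end{lemma}
\begin{proof}
Write $w_j=\alpha+j\beta$, where $\alpha=sn^{-1/2}$ and $\beta=tn^{-3/2}$ lie in $[-1/2,1/2]$, and let $\mu=\min(n|\beta|,1)$. Let $d\ge1$ be the largest integer with $d\le n/2$ and $d|\beta|\le1/2$. Since $2d$ violates one of these inequalities, $d|\beta|\ge\mu/4$. Therefore
\[\mu/4\le\rho(d\beta)\le\rho(w_j)+\rho(w_{j+d})\qquad(1\le j\le n-d).\]
Taking Euclidean norms over these $n-d\ge n/2$ indices gives $\sqrt{n/2}\cdot\mu/4\le2\rho(w)$, so $\sqrt{n}\,\mu\le12\rho(w)$. Next,
\[|\alpha|=\rho(\alpha)\le\rho(w_j)+\rho(j\beta)\le\rho(w_j)+\mu\qquad(1\le j\le n),\]
and taking norms again gives $|s|\le\rho(w)+\sqrt{n}\,\mu\le13\rho(w)$. Finally, since $|t|^{1/3}\le\sqrt{n}$,
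\[|t|^{1/3}\le1+\min(|t|,\sqrt{n})=1+\sqrt{n}\,\mu\le1+12\rho(w).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:one-die}
If $g_n\to g$ in $L^2$ and $g\perp1,x$, then $\sang{\xi_n,g_n}\dto\mc{N}(0,\snorm{g}^2)$.
\end{proposition}
\begin{proof}
The hypothesis is preserved by scaling, so it suffices to show that $\mb{E}\exp(i\sang{\xi_n,g_n})\to e^{-\snorm{g}^2/2}$. Both sums in \eqref{eq:constraints} are integers, and hence
\[\one_{\mc{E}}=\int_{[-1/2,1/2]^2}\exp\bigg(2\pi i\sum_{j=1}^n(\alpha+j\beta)(X_j-1)\bigg)d\alpha\,d\beta.\]
Let $u_j=\sang{g_n,e_j}/(2\pi\sqrt{v})$. Substituting $(\alpha,\beta)=(sn^{-1/2},tn^{-3/2})$, we find
\begin{equation}\label{eq:inversion}
n^2\,\mb{E}\big[\one_{\mc{E}}\exp(i\sang{\eta_n,g_n})\big]=\int_{Q_n}\Phi_n(s,t)\,ds\,dt,
\end{equation}
where
\[\Phi_n(s,t)=\mb{E}\exp\bigg(2\pi i\sum_{j=1}^n(u_j+w_j)(X_j-1)\bigg).\]

We first compute the pointwise limit. We have $\Phi_n(s,t)=\mb{E}\exp(i\sang{\eta_n,g_n+p_n})$, where $p_n=2\pi\sqrt{v}\sum_jw_je_j$ takes the value $\pi\sqrt{2v}\,(s+tj/n)$ on $I_j$. For fixed $(s,t)$, the functions $p_n$ converge uniformly to the affine function $p_{s,t}(x)=\pi\sqrt{2v}\,(s+t(1+x)/2)$. Since $g\perp p_{s,t}$, Lemma~\ref{lem:clt} gives
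\[\Phi_n(s,t)\to e^{-\snorm{g}^2/2}\,e^{-\snorm{p_{s,t}}^2/2}.\]

We next dominate $\Phi_n$. Bessel's inequality gives $|u|\le C:=\sup_n\snorm{g_n}$, so $\rho(u+w)\ge\rho(w)-C$. By Lemmas~\ref{lem:decay} and~\ref{lem:distance}, everywhere on $Q_n$ we have
\[|\Phi_n(s,t)|\le e^{1+C-\rho(w)}\le e^{2+C}\exp\big(-(|s|+|t|^{1/3})/25\big).\]
The right side is integrable over $\mb{R}^2$ and does not depend on $n$.

By dominated convergence, \eqref{eq:inversion} tends to $\kappa e^{-\snorm{g}^2/2}$, where $\kappa=\int_{\mb{R}^2}e^{-\snorm{p_{s,t}}^2/2}\,ds\,dt\in(0,\infty)$. The case $g_n=0$ shows that $n^2\,\mb{P}[\mc{E}]\to\kappa$. Dividing the two limits and using Lemma~\ref{lem:counts} completes the proof.
\end{proof}

\section{Translating from one die to the tournament}\label{sec:translate}
Proposition~\ref{prop:one-die} handles any fixed number of terms in Lemma~\ref{lem:spectral}. The remaining terms are handled by its case $g=0$, which we first extend to random test functions.

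\begin{lemma}\label{lem:small}
Let $g_n$ be a random element of $L^2$ which is independent of $\xi_n$. If $\snorm{g_n}\to0$ in probability, then $\sang{\xi_n,g_n}\to0$ in probability.
\end{lemma}
\begin{proof}
Choose $\delta_n\to0$ such that $\mb{P}[\snorm{g_n}>\delta_n]\to0$. By independence, for each $\eps>0$,
\[\mb{P}[|\sang{\xi_n,g_n}|>\eps]\le\mb{P}[\snorm{g_n}>\delta_n]+\sup_{\snorm{h}\le\delta_n}\mb{P}[|\sang{\xi_n,h}|>\eps].\]
Choose a deterministic $h_n$ which attains the supremum to within $1/n$. Then $h_n\to0$ in $L^2$, so Proposition~\ref{prop:one-die} shows that the supremum tends to $0$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\xi_n'$ be an independent copy of $\xi_n$, and write $Z_r=\sang{\xi_n,\psi_r}$ and $Z_r'=\sang{\xi_n',\psi_r}$. For any sequence $L_n\to\infty$,
\[\sum_{\ell>L_n}\sigma_\ell(Z_{2\ell-1}Z_{2\ell}'-Z_{2\ell}Z_{2\ell-1}')\to0\quad\text{in probability}.\]
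\end{lemma}
\begin{proof}
Let $W_1,W_2,\ldots$ be independent standard Gaussians, independent of both dice, and define
\[h_n=\sum_{\ell>L_n}\sigma_\ell(Z_{2\ell}'\psi_{2\ell-1}-Z_{2\ell-1}'\psi_{2\ell}),\qquad\gamma_n=\sum_{\ell>L_n}\sigma_\ell(W_{2\ell-1}\psi_{2\ell-1}+W_{2\ell}\psi_{2\ell}).\]
The first series converges in $L^2$ by Bessel's inequality, and the sum in the statement is $\sang{\xi_n,h_n}$. The second converges in $L^2$ almost surely, with $\mb{E}\snorm{\gamma_n}^2=2\sum_{\ell>L_n}\sigma_\ell^2\to0$. By Lemma~\ref{lem:small}, $\sang{\xi_n',\gamma_n}\to0$ in probability.

Conditional on $\xi_n'$, the variable $\sang{\xi_n',\gamma_n}$ is a centered Gaussian of variance
\[\sum_{\ell>L_n}\sigma_\ell^2\big((Z_{2\ell-1}')^2+(Z_{2\ell}')^2\big)=\snorm{h_n}^2.\]
Therefore
\[\mb{E}\exp(-\snorm{h_n}^2/2)=\mb{E}\exp(i\sang{\xi_n',\gamma_n})\to1,\]
which forces $\snorm{h_n}\to0$ in probability. Since $h_n$ is independent of $\xi_n$, a second application of Lemma~\ref{lem:small} gives $\sang{\xi_n,h_n}\to0$ in probability.
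\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z_r^{(j)}=\sang{\xi_{A_j},\psi_r}$. For $1\le L\le\infty$, let $S_{n,L}$ be the $m\times m$ matrix with entries
\[(S_{n,L})_{jk}=\sum_{\ell=1}^L\sigma_\ell\big(Z_{2\ell-1}^{(j)}Z_{2\ell}^{(k)}-Z_{2\ell}^{(j)}Z_{2\ell-1}^{(k)}\big).\]
By Lemmas~\ref{lem:margin} and~\ref{lem:spectral}, the left side of \eqref{eq:margins} is $S_{n,\infty}$. Let $H=(H_{jk})$, and let $H^{[L]}$ be obtained by keeping the first $L$ terms of each series $H_{jk}$.

Fix $L<\infty$ and $\theta\in\mb{R}^{2L}$. Proposition~\ref{prop:one-die} with $g_n=g=\sum_{r\le2L}\theta_r\psi_r$ gives $\sum_{r\le 2L}\theta_rZ_r^{(j)}\dto\mc{N}(0,|\theta|^2)$. Hence $(Z_r^{(j)})_{r\le2L}\dto(G_r^{(j)})_{r\le2L}$, and the convergence is joint over $j\in[m]$ because the dice are independent. It follows that $S_{n,L}\dto H^{[L]}$ for each fixed $L$.

We also have $H^{[L]}\to H$ almost surely as $L\to\infty$. Since convergence in distribution is metrizable, $S_{n,L_n}\dto H$ for a sequence $L_n$ which tends to infinity slowly enough. By Lemma~\ref{lem:tail}, each off-diagonal entry of $S_{n,\infty}-S_{n,L_n}$ tends to $0$ in probability, and the diagonal entries vanish. This proves \eqref{eq:margins}.

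For $j\ne k$, condition on all the Gaussians other than $G_1^{(j)}$. Then $H_{jk}$ is an affine function of $G_1^{(j)}$ whose slope $\sigma_1G_2^{(k)}$ is almost surely nonzero, so $\mb{P}[H_{jk}=0]=0$. The boundary of the set $\{y\in\mb{R}^{m\times m}\colon y_{jk}>0\text{ for all }jk\in E(D)\}$ is thus null for the law of $H$, and \eqref{eq:digraph} follows from \eqref{eq:margins}.
\end{proof}

\section{The spectrum of the kernel}\label{sec:spectrum}
We close by computing the $\sigma_\ell$. The computation shows that there are infinitely many and that they are distinct, so the convention on multiplicities in Definition~\ref{def:operator} is immaterial. The same roots occur in the Karhunen--Lo\`eve expansion of detrended Brownian motion \cite{ALL12}.

\begin{proposition}\label{prop:spectrum}
We have $\sigma_\ell=1/(2\omega_\ell)$, where $\omega_1<\omega_2<\cdots$ are the positive solutions of $\tan\omega=\omega$.
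\end{proposition}
\begin{proof}
Work over $\mb{C}$. Let $V$ be the span of $1$ and $x$, and let $K$ be the operator with kernel $\sgn(x-y)/4$. The range of $\mc{A}$ lies in $V^\perp$ by Lemma~\ref{lem:spectral}, and expanding $(x-y)(1+xy)$ shows that $\mc{A}g-Kg\in V$ for $g\in V^\perp$. Hence, for $\omega>0$, we have $\mc{A}g=ig/(2\omega)$ if and only if
\[g\in V^\perp\qquad\text{and}\qquad Kg-\frac{ig}{2\omega}\in V.\]
The function $Kg$ is absolutely continuous with derivative $g/2$. The second condition therefore says that $g$ is absolutely continuous and $g'+i\omega g$ is constant, that is, $g=a+be^{-i\omega x}$. Such a function is orthogonal to $1$ exactly when $a=-b\sin(\omega)/\omega$, and to $x$ exactly when $b(\sin\omega-\omega\cos\omega)=0$. The eigenspace is thus one-dimensional if $\tan\omega=\omega$ and trivial otherwise.
\end{proof}

\end{document}
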